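\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Monotonicity formulas in all dimensions]{Monotonicity formulas under nonnegative Ricci curvature in all dimensions, with applications to two-phase free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosle introduced a version of the Alt-Caffarelli-Friedman functional adapted to the level sets of Green's function, and proved that it is almost monotone on convex planar domains and nonnegatively curved surfaces. We prove almost-monotonicity in every dimension $n$, on convex domains, on manifolds with nonnegative Ricci curvature, and on $\RCD(0,n)$ spaces. The loss is at most a factor $C(n)\alpha^{-2/(n-1)}$, where $\alpha$ is the asymptotic volume ratio, and this exponent is optimal. On surfaces we find the best constant. The starting point is an exact monotonicity formula with the heat kernel as weight, which needs no assumption on volume growth. As a consequence, two-phase minimizers are Lipschitz up to the Neumann boundary of an arbitrary convex domain in $\R^n$, with a dimensional constant. This removes the Dini condition of Beck, Jerison, and Raynor.
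\end{abstract}

\maketitle

\section{Introduction}

Let $u_1,u_2$ be nonnegative subharmonic functions on $\R^n$ with $u_1u_2=0$. The formula of Alt, Caffarelli, and Friedman \cite{ACF} says that the product of their mean energies on $B_r$, taken with the weight $|x|^{2-n}$, is nondecreasing in $r$. For convex domains and curved spaces, Hosle \cite{H} proposed a functional $\Phi$ in which both the balls and the weight are defined through Green's function. In dimension two he proved
\begin{equation}\label{Hosle}
\int_\tau^T\frac{\Phi'(r)}{\Phi(r)}\,dr\ge -C+2\log a,\qquad 0<\tau<T.
\end{equation}
Here the space is either a convex domain containing a sector of angle $\pi a$, or a complete noncompact surface with $K\ge0$, Euclidean volume growth, and $a=1-\frac1{2\pi}\int K$. He also defined $\Phi$ for $n\ge3$ but left that case untreated. His motivation lies there: for $n\geq 3$, the Lipschitz bound for two-phase minimizers at a convex Neumann boundary was known only under an additional Dini condition \cite{BJR}. We prove the almost-monotonicity of $\Phi$ and the Lipschitz bound in all dimensions.

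To treat domains and manifolds together, we work on an $\RCD(0,n)$ space $(X,d,\mathfrak m)$, $n\ge2$. The two main examples are a complete $n$-manifold with $\operatorname{Ric}\ge0$, and the closure of an open convex set $\Omega\subset\R^n$ with Lebesgue measure. The properties we use are listed in Section~\ref{tools}.

A function $u\in H^1_{\rm loc}(U)$, with $U\subset X$ open, is \emph{subharmonic} if $\int\nabla u\cdot\nabla\phi\le0$ for all Lipschitz $\phi\ge0$ with compact support in $U$. When $X=\overline\Omega$, the test functions need not vanish on $\partial\Omega$, so this includes the weak Neumann condition. We call $u_1,u_2$ an \emph{admissible pair} if both are nonnegative and subharmonic and $u_1u_2=0$ a.e.

Fix $p\in X$, and write $B_r=B_r(p)$ and $V(r)=\mathfrak m(B_r)$. By the Bishop-Gromov inequality, $\theta(r)=V(r)/r^n$ is nonincreasing. Put
\[
\alpha=\theta(\infty)/\theta(0^+)\in[0,1].
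\]
On a manifold, $\alpha$ is the asymptotic volume ratio, and on a surface $\alpha=a$. On a convex domain, $\alpha$ is at least the fraction of the full solid angle occupied by any cone in the domain.

Suppose $\alpha>0$. For $n\ge3$, let $G$ be the minimal positive Green's function with pole $p$, and set
\[
\Omega_r=\{G>r^{2-n}\},\qquad W=G .
\]
For $n=2$, let $G$ be harmonic on $X\setminus\{p\}$, with limit $+\infty$ at $p$ and $-\infty$ at infinity, and set $\Omega_r=\{G>-\log r\}$ and $W=1$. The negative of the conformal Green's function of \cite{H} is such a function. Hosle's functional is
\begin{equation}\label{Phi}
\Phi(r)=\Big(\int_{\Omega_r}W\Big)^{-2}\int_{\Omega_r}|\nabla u_1|^2\,W\int_{\Omega_r}|\nabla u_2|^2\,W .
\end{equation}

\begin{theorem}\label{main}
Let $X$ be an $\RCD(0,n)$ space, $n\ge2$, with $\alpha>0$, and let $u_1,u_2$ be an admissible pair on $X$. Then
\begin{equation}\label{mainineq}
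\Phi(\tau)\le C(n)\,\alpha^{-\frac2{n-1}}\,\Phi(T),\qquad 0<\tau<T<\infty .
\end{equation}
The exponent is optimal for every $n$. There are convex cones in $\R^n$, and smooth $n$-manifolds of nonnegative sectional curvature, with $\alpha$ arbitrarily small, on which $\Phi(\tau)\ge c(n)\alpha^{-2/(n-1)}\Phi(T)>0$ for some $\tau<T$. In these examples $u_1,u_2$ are the positive and negative parts of a harmonic function vanishing at $p$.
\end{theorem}

In the notation of \eqref{Hosle}, the lower bound is $-C(n)+\frac{2}{n-1}\log\alpha$, so the case $n=2$ recovers Theorems 1 and 2 of \cite{H}. The sharpness results in \cite{H} concern the method of proof, and leave open whether $\Phi$ can decrease. Theorem~\ref{main} shows that it can.

We do not determine the best value of $C(n)$. For surfaces, and for planar domains with the pole on the boundary, we can compute the loss exactly. Let $\D_r=\{z\in\mathbb C:|z|<r\}$ and
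\[
\mathcal M(a)=\sup_{s\ge0}\fint_{\D_1}|1-sz|^{-2(1-a)}\,dz,\qquad 0<a\le1,
\]
where $dz$ is area measure.

\begin{theorem}\label{best}
Let $X$ be a surface as in \eqref{Hosle}, or the closure of a convex planar domain as in \eqref{Hosle} with $p$ on its boundary. Let $\Phi$ be defined by the conformal Green's function and a continuous admissible pair vanishing at $p$. Then
\[
\Phi(\tau)\le\mathcal M(a)^2\,\Phi(T),\qquad 0<\tau<T<\infty,
\]
and in each of the two classes the constant is optimal for every $a$. Moreover, $\mathcal M(a)\le1/a$, and $a\mathcal M(a)\to1$ as $a\to0$. In particular, \eqref{Hosle} holds in these cases with $C=0$.
\end{theorem}

The dependence on $\alpha$ in Theorem~\ref{main} is caused entirely by the shape of the sets $\Omega_r$. It disappears if we use balls, and there is no loss at all if we use the heat kernel $k_t$. Write
\[
\nu_t=k_t(p,\cdot)\,\mathfrak m,\qquad E_i(r)=\fint_{B_r}|\nabla u_i|^2 .
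\]

\begin{theorem}\label{heat}
\textup{(i)} Let $X$ be any $\RCD(0,n)$ space. Let $u_1,u_2$ be an admissible pair on $X$ with $u_i\le C_\delta e^{\delta d(p,\cdot)^2}$ for every $\delta>0$. Then
\[
\Psi(t)=\frac1{t^2}\prod_{i=1}^2\int_0^t\!\int_X|\nabla u_i|^2\,d\nu_s\,ds
\]
is nondecreasing on $(0,\infty)$.

\textup{(ii)} Let $X$ be any $\RCD(-\kappa,n)$ space, with $\kappa\ge0$ and $\kappa R^2\le1$. If $u_1,u_2\in H^1(B_R)$ is an admissible pair, then
\[
E_1(r)E_2(r)\le C(n)\,E_1(R)E_2(R),\qquad 0<r\le R.
\]
\end{theorem}

We apply this to the two-phase functional
\begin{equation}\label{J}
J[v]=\int_U\big(|\nabla v|^2+Q\,1_{\{v>0\}}\big),\qquad 0\le Q\le\Lambda,
\end{equation}
with $Q$ measurable. We call $u\in H^1(U)$ a \emph{minimizer} in $U$ if $J[u]\le J[v]$ whenever $v-u\in H^1(U)$ has compact support in $U$.

\begin{theorem}\label{lip}
Let $X$ be an $\RCD(-\kappa,n)$ space, with $\kappa\ge0$ and $\kappa R^2\le1$. Every minimizer $u$ in $B_R(x_0)$ is locally Lipschitz, and
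\begin{equation}\label{lipineq}
\|\nabla u\|^2_{L^\infty(B_{R/2}(x_0))}\le C(n)\Big(\fint_{B_R(x_0)}|\nabla u|^2+\Lambda\Big).
\end{equation}
If $Q\ge q\Lambda$ for some $q>0$, the term $\Lambda$ can be omitted, with a constant $C(n,q)$.
\end{theorem}

For $n=2$ and $Q=1$, this contains Theorem 3 of \cite{H}. Taking $X=\overline\Omega$ settles the problem left open in \cite{BJR}.

\begin{corollary}\label{convex}
Let $\Omega\subset\R^n$ be any bounded open convex set, and let $u$ minimize \eqref{J} among functions in $H^1(\Omega)$ with prescribed values on a closed set $K\subset\overline\Omega$. If $x_0\in\overline\Omega$ and $B_R(x_0)\cap K=\emptyset$, then
\[
\|\nabla u\|^2_{L^\infty(\Omega\cap B_{R/2}(x_0))}\le C(n)\Big(\fint_{\Omega\cap B_R(x_0)}|\nabla u|^2+\Lambda\Big).
\]
\end{corollary}

\section{Review of earlier work and analytic tools}

\subsection{Free boundary regularity and monotonicity formulas}

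The interior Lipschitz bound in $\R^n$ is due to Alt and Caffarelli \cite{AC} for one phase, and to Alt, Caffarelli, and Friedman \cite{ACF} for two. At a convex Neumann boundary, Raynor \cite{Ray} proved it for one phase, and Gemmer, Moon, and Raynor \cite{GMR} for two phases in the plane. Beck, Jerison, and Raynor \cite{BJR} treated $n\ge3$ under a Dini condition on the rate at which $\Omega$ approaches its tangent cones, and showed that the condition fails for some convex sets.

On manifolds, Teixeira and Zhang \cite{TZ1,TZ2} proved elliptic and parabolic almost-monotonicity formulas with constants that depend on bounds for the full curvature tensor. On $\RCD$ spaces, the one-phase problem was studied by Chan, Zhang, and Zhu \cite{CZZ} and by Lin \cite{Lin1}. Lin \cite{Lin2} also proved an ACF formula on metric measure cones.

For $X=\R^n$, Theorem~\ref{heat}(i) is the time-independent case of Caffarelli's parabolic formula \cite{Caf}; see \cite[Chapter 12]{CS} for that formula and its localization by a cutoff. Its proof uses a Gaussian eigenvalue inequality of Beckner, Kenig, and Pipher \cite{BKP}. Our observation is that the isoperimetric inequality of Bakry and Ledoux \cite{BL} for heat kernel measures transfers this eigenvalue inequality, with no loss, to every center and every scale of $X$. No comparison with a cone is involved, which is why no Dini condition appears.

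\subsection{Tools}\label{tools}

Integrals are taken against $\mathfrak m$ unless another measure is shown, and suprema of Sobolev functions are essential suprema. We write $f\lesssim g$ if $f\le C(n)g$, and $f\asymp g$ if also $g\lesssim f$. An $\RCD(-\kappa,n)$ space is proper and geodesic, and Lipschitz functions with compact support are dense in $H^1(X)$. The following facts hold for $\kappa r^2\le4$ and $\kappa t\le1$, hence at all scales if $\kappa=0$.

\smallskip
\textbf{(F1)} \emph{Volume} \cite{St}. We have $\mathfrak m(B_r(x))\lesssim(r/s)^n\mathfrak m(B_s(x))$ for $s\le r$, and spheres have measure zero. Suppose $\kappa=0$ and $0<\lambda\leq1$. If a Borel set $Z'$ contains the point at fraction $\lambda$ along every minimizing geodesic from a fixed point $y$ to a point of a Borel set $Z$, then $\mathfrak m(Z')\ge\lambda^n\mathfrak m(Z)$.

\smallskip
\textbf{(F2)} \emph{Poincar\'e inequality} (see \cite[Lemma 2.2]{JLZ}). On a ball $B$ of radius $r$, $\int_B|f-\fint_Bf|^2\lesssim r^2\int_B|\nabla f|^2$. Consequently, if $B_{2r}(x)\ne X$, then $\int f^2\lesssim r^2\int|\nabla f|^2$ for $f\in H^1_0(B_r(x))$, and harmonic replacements in $B_r(x)$ exist.

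\smallskip
\textbf{(F3)} \emph{Elliptic estimates} \cite[Chapter 8]{BB}, \cite[Theorem 1.6]{ZZ}. A nonnegative subharmonic function on $B_r(x)$ satisfies $\sup_{B_{3r/4}(x)}u\lesssim\fint_{B_r(x)}u$. Harmonic functions are locally Lipschitz and obey the maximum principle. Nonnegative ones satisfy Harnack's inequality with a dimensional constant. If $h$ is harmonic on $B_r(x)$, then
\[
\|\nabla h\|_{L^\infty(B_{r/2}(x))}\lesssim\frac1r\inf_{c\in\R}\fint_{B_r(x)}|h-c|\lesssim\Big(\fint_{B_r(x)}|\nabla h|^2\Big)^{1/2}.
\]

\smallskip
\textbf{(F4)} \emph{Heat kernel} \cite{JLZ}. The semigroup $P_t=e^{t\Delta}$ satisfies $P_t1=1$. With $d=d(x,y)$, its kernel satisfies
\[
\frac{e^{-d^2/(3t)}}{\mathfrak m(B_{\sqrt t}(x))}\lesssim k_t(x,y),\qquad
k_t(x,y)+\sqrt t\,|\nabla_yk_t(x,y)|\lesssim\frac{e^{-d^2/(5t)}}{\mathfrak m(B_{\sqrt t}(x))}.
\]
If $\kappa=0$, $n\ge3$, and $\alpha>0$, then $G=\int_0^\infty k_t(p,\cdot)\,dt$ is harmonic on $X\setminus\{p\}$ (see \cite{BS}), and integration gives the Li-Yau bounds
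\begin{equation}\label{LiYau}
G(x)\asymp g(d(p,x)),\qquad g(r)=\int_r^\infty\frac{s\,ds}{V(s)} .
\end{equation}
In particular, $G\to\infty$ at $p$ and $G\to0$ at infinity.

\smallskip
\textbf{(F5)} \emph{Gradient bound} \cite[Corollary 3.5]{Sav}. For $f\in H^1(X)$, $|\nabla P_tf|\le e^{\kappa t}P_t|\nabla f|$ a.e.

\smallskip
\textbf{(F6)} \emph{Compactness and splitting} \cite{EKS,GMS,Gig}. Pointed $\RCD(0,n)$ spaces with $V(1)=1$ form a compact class under pointed measured Gromov-Hausdorff convergence. An $\RCD(0,n)$ space that contains a line splits isometrically as $\R\times Y$ along that line.

\section{Monotonicity with the heat kernel as weight}

\subsection{A Friedland-Hayman inequality for heat kernel measures}

Let $\gamma$ be the standard Gaussian measure on $\R$. Its isoperimetric profile $I$ is defined by $I(\gamma((y,\infty)))=(2\pi)^{-1/2}e^{-y^2/2}$ and $I(0)=I(1)=0$, and satisfies $I''=-1/I$. In this subsection $X$ is $\RCD(-\kappa,n)$, $\kappa t\le1$, and
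\[
\sigma=e^{2\kappa t}\sqrt{2t}.
\]
The first lemma and its proof are due to Bakry and Ledoux \cite{BL}; for $\RCD$ versions see \cite{AM,DM}. We include the argument to have the exact form that we need.

\begin{lemma}\label{bobkov}
If $f:X\to[0,1]$ is Lipschitz with compact support, then
\[
I\Big(\int f\,d\nu_t\Big)\le\int I(f)\,d\nu_t+\sigma\int|\nabla f|\,d\nu_t .
\]
\end{lemma}

\begin{proof}
It suffices to prove the inequality with $\delta+(1-2\delta)f$ in place of $f$, and then let $\delta\to0$. Now $f_s=P_sf$ takes values in $[\delta,1-\delta]$, where $I$ is smooth. For $x\in X$, put $\psi(s)=P_s(I(f_{t-s}))(x)$. This function is continuous on $[0,t]$, and for $0<s<t$, with $k_s=k_s(x,\cdot)$,
\begin{equation}\label{psi}
\psi'(s)=-\int\nabla I(f_{t-s})\cdot\nabla k_s+\int\nabla f_{t-s}\cdot\nabla\big(I'(f_{t-s})k_s\big)
=-P_s\Big(\frac{|\nabla f_{t-s}|^2}{I(f_{t-s})}\Big)(x).
\end{equation}
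By Cauchy-Schwarz and (F5), for a.e. $(x,s)$,
\[
-\psi\psi'\ge(P_s|\nabla f_{t-s}|)^2\ge e^{-2\kappa t}|\nabla f_t|^2 .
\]
Integrating in $s$ gives $|\nabla f_t|\le e^{\kappa t}(2t)^{-1/2}I(f_t)$ a.e. We use this bound at time $t-s$ in \eqref{psi}, with $x=p$, and apply (F5) again:
\[
-\psi'(s)\le\frac{e^{\kappa t}}{\sqrt{2(t-s)}}P_s|\nabla f_{t-s}|(p)\le\frac{e^{2\kappa t}}{\sqrt{2(t-s)}}P_t|\nabla f|(p).
\]
Integration over $(0,t)$ finishes the proof.
\end{proof}

\begin{proposition}\label{FH}
Let $v_1,v_2\in H^1(X)$ be nonnegative and nonzero, with $v_1v_2=0$. Then
\[
\frac{\int|\nabla v_1|^2\,d\nu_t}{\int v_1^2\,d\nu_t}+\frac{\int|\nabla v_2|^2\,d\nu_t}{\int v_2^2\,d\nu_t}\ge\frac{e^{-4\kappa t}}{t}.
\]
\end{proposition}

\begin{proof}
Approximate $v_1-v_2$ in $H^1(X)$ by Lipschitz functions with compact support, and take positive and negative parts. Since $k_t(p,\cdot)$ is bounded, this reduces us to Lipschitz $v_i$ with compact support.

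Let $\lambda(b)$ be the infimum of $\int(\phi')^2d\gamma/\int\phi^2d\gamma$ over nonzero $\phi$ vanishing on $(-\infty,b]$. It is nondecreasing, and $\lambda(0)=1$, with eigenfunction $y^+$. It is also convex \cite{BKP}. Indeed, $\lambda(b)$ is the first Dirichlet eigenvalue of $-\partial_y^2+y^2/4-1/2$ on $(b,\infty)$, and for a convex potential the first eigenvalue is convex under Minkowski combinations of the domain \cite[Section 6]{BrL}.

We now use Gaussian rearrangement, as in \cite{Ehr}. Let $v$ be one of the $v_i$. For $0\le s<\max v$, put
\[
\mu(s)=\nu_t(\{v>s\})\in(0,1),\qquad e(s)=\int_{\{v>s\}}|\nabla v|^2\,d\nu_t,
\]
and define $y(s)$ by $\gamma((y(s),\infty))=\mu(s)$. These functions are monotone, and $|\mu'|=I(\mu)y'$ a.e. Apply Lemma~\ref{bobkov} to $\min\{1,(v-s)^+/\delta\}$, use Cauchy-Schwarz on the gradient term, and let $\delta\to0$. This gives
\begin{equation}\label{iso}
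I(\mu)^2\le\sigma^2|e'|\,|\mu'|\qquad\text{for a.e. }s.
\end{equation}
As $|e'|\le\Lip(v)^2|\mu'|$, we get $y'\ge(\sigma\Lip v)^{-1}$ a.e. Let $v^*(z)$ be the length of $\{s:y(s)<z\}$. Then $v^*$ is Lipschitz, it vanishes on $(-\infty,y(0)]$, and its law under $\gamma$ is the law of $v$ under $\nu_t$. Also $(v^*)'(y(s))\,y'(s)=1$ for a.e. $s$. The substitution $s=v^*(z)$ and \eqref{iso} give
\[
\lambda(y(0))\int v^2\,d\nu_t\le\int|(v^*)'|^2\,d\gamma=\int\frac{I(\mu)}{y'}\,ds\le\sigma^2\int|e'|\,ds\le\sigma^2\int|\nabla v|^2\,d\nu_t .
\]
Let $b_i$ be the value of $y(0)$ for $v_i$. The sets $\{v_i>0\}$ are disjoint, so $b_1+b_2\ge0$. Hence $\lambda(b_1)+\lambda(b_2)\ge2\lambda(0)=2$, and the sum of the two quotients is at least $2/\sigma^2$.
\end{proof}

\subsection{Exact monotonicity}

\begin{lemma}\label{cutoff}
Let $u\ge0$ be subharmonic in $U$. Let $\eta:X\to[0,1]$ be Lipschitz with compact support in $U$, and put $v=\eta u$ and $k_t=k_t(p,\cdot)$. Then
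\begin{equation}\label{cutoffineq}
\frac d{dt}\int v^2\,d\nu_t\ge2\int|\nabla v|^2\,d\nu_t-2\int u^2\big(|\nabla\eta|^2k_t+|\nabla\eta||\nabla k_t|\big).
\end{equation}
\end{lemma}

\begin{proof}
By (F3), $u$ is locally bounded, so $v^2\in H^1(X)$. The left side equals
\[
-\int\nabla(v^2)\cdot\nabla k_t=-2\int u\eta^2\,\nabla u\cdot\nabla k_t-2\int u^2\eta\,\nabla\eta\cdot\nabla k_t .
\]
Testing subharmonicity with $u\eta^2k_t$ gives
\[
-\int u\eta^2\,\nabla u\cdot\nabla k_t\ge\int\big(\eta^2|\nabla u|^2+2u\eta\,\nabla u\cdot\nabla\eta\big)k_t=\int\big(|\nabla v|^2-u^2|\nabla\eta|^2\big)k_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heat}\textup{(i)}]
We may assume that neither function is constant. Put $H_i(t)=\int u_i^2\,d\nu_t$ and $D_i(t)=\int|\nabla u_i|^2d\nu_t$. By the growth assumption, Caccioppoli's inequality, and (F4), these are finite, positive, and continuous for $t>0$.

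Let $\eta_j$ be a $1$-Lipschitz cutoff equal to $1$ on $B_j$ and $0$ outside $B_{j+1}$. Then $\eta_ju_i\to u_i$ in the $H^1$ norm weighted by $\nu_t$. By (F1) and (F4), the last term of \eqref{cutoffineq} tends to zero uniformly on each time interval $(0,t]$. Integrating \eqref{cutoffineq} and using Fatou's lemma, we get $2\int_0^tD_i\le H_i(t)$. Proposition~\ref{FH} also passes to the limit. Therefore
\[
\frac{\Psi'(t)}{\Psi(t)}=\sum_{i=1}^2\frac{D_i(t)}{\int_0^tD_i}-\frac2t\ge2\sum_{i=1}^2\frac{D_i(t)}{H_i(t)}-\frac2t\ge0 .\qedhere
\]
\end{proof}

\subsection{Almost-monotonicity on balls}

To handle singular weights, we also use the averages
\[
\widetilde E_i(r)=\frac1{r^2}\int_0^rs\,E_i(s)\,ds .
\]
By doubling,
\begin{equation}\label{EE}
E_i(r)+\widetilde E_i(r)\lesssim\widetilde E_i(2r).
\end{equation}

\begin{proposition}\label{local}
Under the hypotheses of Theorem~\ref{heat}\textup{(ii)},
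\begin{align}
\widetilde E_1(r)\widetilde E_2(r)&\lesssim E_1(R)E_2(R),&&0<r\le R/2,\label{localE}\\
\sup_{B_r}u_1\cdot\sup_{B_r}u_2&\lesssim r^2\big(E_1(R)E_2(R)\big)^{1/2},&&0<r\le R/4.\label{localsup}
\end{align}
\end{proposition}

\begin{proof}
Rescale so that $R=1$ and $\kappa\le1$. Let $N_i=\sup_{B_{3/4}}u_i$ and $\bar u_i=\fint_{B_1}u_i$. Since $u_1u_2=0$, (F3) and (F2) give
\begin{equation}\label{cov}
N_1N_2\lesssim\bar u_1\bar u_2=-\fint_{B_1}(u_1-\bar u_1)(u_2-\bar u_2)\lesssim\big(E_1(1)E_2(1)\big)^{1/2}.
\end{equation}
There is nothing to prove if $N_1N_2=0$, so we normalize $N_1=N_2=1$. By \eqref{cov}, it suffices to prove both estimates with $E_1(1)E_2(1)$ replaced by $1$.

Take a cutoff $\eta$ equal to $1$ on $B_{1/2}$ and $0$ outside $B_{2/3}$, with $|\nabla\eta|\le6$. Put
\[
H_i(t)=\int(\eta u_i)^2\,d\nu_t,\qquad D_i(t)=\int|\nabla(\eta u_i)|^2\,d\nu_t .
\]
For $0<t\le1$, (F1) and (F4) bound the last term of \eqref{cutoffineq} by $Ct^{-(n+1)/2}e^{-1/(20t)}\le C_1t^2$, with $C_1=C_1(n)>0$. So $\widehat H_i=H_i+C_1t^3$ satisfies
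\begin{equation}\label{Hhat}
\widehat H_i'\ge2D_i+2C_1t^2,\qquad\text{and hence}\qquad\frac{\widehat H_i'}{\widehat H_i}\ge\min\Big\{\frac{2D_i}{H_i},\frac2t\Big\}.
\end{equation}
Here $D_i/H_i$ is read as $+\infty$ if $\eta u_i=0$. By Proposition~\ref{FH},
\[
\big(\log\widehat H_1\widehat H_2\big)'\ge\frac{2e^{-4t}}t\ge\frac2t-8 .
\]
Since $\widehat H_i(1)\le1+C_1$, it follows that $\widehat H_1(t)\widehat H_2(t)\lesssim t^2$ for $t\le1$.

For $s\le1/2$, the lower bound in (F4) gives $E_i(s)\lesssim D_i(s^2)$ and $\fint_{B_s}u_i^2\lesssim H_i(s^2)$. Using \eqref{Hhat} and (F3), we obtain, in the respective ranges of $r$,
\[
r^2\widetilde E_i(r)\lesssim\int_0^{r^2}D_i\le\widehat H_i(r^2),\qquad\sup_{B_r}u_i^2\lesssim\widehat H_i(4r^2).
\]
Multiply these inequalities for $i=1,2$.
\end{proof}

Theorem~\ref{heat}(ii) follows from \eqref{EE} and \eqref{localE} when $r\le R/4$, and from doubling when $r>R/4$.

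\begin{remark}
The functional used in \cite{BJR} is $\Phi_\Omega(r)=r^{-4}\prod_i\int_{\Omega\cap B_r}|\nabla u_i|^2|x-p|^{2-n}dx$. By Tonelli's theorem,
\[
\theta(r)^2E_1(r)E_2(r)\le\Phi_\Omega(r)\lesssim\prod_{i=1}^2\big(E_i(r)+\widetilde E_i(r)\big).
\]
Thus $\Phi_\Omega(r)\lesssim\theta(R)^{-2}\Phi_\Omega(R)$ for $r\le R$. So this functional is also almost monotone on every convex domain.
\end{remark}

\section{Almost-monotonicity of $\Phi$ in all dimensions}

In this section, $X$ and $G$ are as in Theorem~\ref{main}. We write $S_t=\{d(p,\cdot)=t\}$ and $\overline B_t=\{d(p,\cdot)\le t\}$. The inner and outer radii of $\Omega_r$ are
\[
\rho_r=d(p,X\setminus\Omega_r),\qquad L_r=\sup_{x\in\Omega_r}d(p,x).
\]
Thus $B_{\rho_r}\subset\Omega_r\subset\overline B_{L_r}$ and $0<\rho_r\le L_r<\infty$. The ratio $L_r/\rho_r$ has no dimensional bound. We show that the volume grows at most linearly between these two radii, and this produces the exponent in Theorem~\ref{main}.

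\subsection{The shape of the level sets of Green's function}

\begin{proposition}\label{shape}
If $\rho_r\le s\le t\le L_r$, then $V(t)/t\lesssim V(s)/s$.
\end{proposition}

The proof separates the scales at which annuli are connected from those at which they are not. That superlinear volume growth forces annuli to be connected is a known principle; see Minerbe \cite{Min}. We need a version in which the constant does not accumulate over many scales.

\begin{lemma}\label{tripod}
There is $\varepsilon=\varepsilon(n)\in(0,\frac18)$ such that no sphere $S_t$ contains three points with all mutual distances at least $2t(1-2\varepsilon)$.
\end{lemma}

\begin{proof}
Otherwise, rescaling and (F6) give an $\RCD(0,n)$ space with three points at distance $1$ from a point $o$ and at distance $2$ from each other. A tangent cone at $o$ then contains three rays from its base point, any two of which form a line. Let $x,y,z$ be the points at distance $1$ along these rays. Splitting along the line through $x$ and $y$ gives $d(z,x)^2+d(z,y)^2=2d(z,o)^2+2=4$. But the left side is $8$.
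\end{proof}

Fix this $\varepsilon$, and let $A_t=B_{3t}\setminus\overline B_{\varepsilon t}$. Call $t$ \emph{good} if $S_t$ lies in a single component of $A_t$, and \emph{bad} otherwise. Components of open subsets of $X$ are open and path connected.

If $t$ is good, and $h\ge0$ is harmonic on $B_{4t}\setminus\overline B_{\varepsilon t/2}$, then
\begin{equation}\label{harnack}
\max_{S_t}h\lesssim\min_{S_t}h .
\end{equation}
Indeed, by doubling, the component containing $S_t$ is covered by at most $C(n)$ balls of radius $\varepsilon t/8$ centered in it. By connectedness, any two of these balls are joined by a chain of intersecting ones, and we apply Harnack's inequality along the chain.

\begin{lemma}\label{neck}
If $t_j=2^jt_0$ is bad for $j=0,\dots,k$, then $V(t_k)/t_k\lesssim V(t_0)/t_0$, with a constant independent of $k$.
\end{lemma}

\begin{proof}
Write $t=t_k$ and $U_j=B_{3t}\setminus\overline B_{\varepsilon t_j}$. Choose $x,y\in S_t$ in different components of $U_k=A_t$.

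\emph{Step 1: $x$ and $y$ lie in different components of every $U_j$.} We use downward induction. Suppose that the claim holds for $j+1$, but that a path $\xi:[0,1]\to U_j$ joins $x$ to $y$. The compact set $Y=\{s:d(p,\xi(s))\ge t_j\}$ is mapped into $U_{j+1}$. Split it into the compact sets $Y_1$, where $\xi$ lies in the component of $x$ in $U_{j+1}$, and $Y_2=Y\setminus Y_1$. Then $0\in Y_1$ and $1\in Y_2$. Let $s_2=\min Y_2$ and $s_1=\max(Y_1\cap[0,s_2])$.

The points $z_1=\xi(s_1)$ and $z_2=\xi(s_2)$ lie on $S_{t_j}$, in different components of $U_{j+1}$. They are joined by $\xi$ inside $\overline B_{t_j}\setminus\overline B_{\varepsilon t_j}$, so they lie in the same component of $A_{t_j}$. Since $t_j$ is bad, some $z_3\in S_{t_j}$ lies in another component of $A_{t_j}$.

A minimizing geodesic between points of $S_{t_j}$ stays in $\overline B_{2t_j}$. Therefore one from $z_1$ to $z_2$ must meet $\overline B_{2\varepsilon t_j}$, and those from $z_3$ to $z_1$ and $z_2$ must meet $\overline B_{\varepsilon t_j}$. All three mutual distances are then at least $2t_j(1-2\varepsilon)$, contradicting Lemma~\ref{tripod}.

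\emph{Step 2: the volume estimate.} The ball $Z=B_{t/4}(x)$ lies in the component of $x$ in $U_0$. A minimizing geodesic from $y$ to $z\in Z$ has length less than $9t/4$ and stays in $B_{3t}$. By Step 1, it passes through a point $w\in\overline B_{\varepsilon t_0}$. Hence $|d(y,w)-t|\le\varepsilon t_0$ and $d(y,z)\ge t$. Divide $Z$ into the slices
\[
Z_i=\{z\in Z:t+it_0\le d(y,z)<t+(i+1)t_0\},\qquad0\le i\le\frac{5t}{4t_0}.
\]
Let $\lambda_i=t/(t+it_0)\ge1/3$. For $z\in Z_i$, the point at fraction $\lambda_i$ along the geodesic has distance from $y$ in $[t,t+t_0)$. It is thus within $(1+\varepsilon)t_0$ of $w$, and lies in $B_{2t_0}$. By (F1), $\mathfrak m(Z_i)\le3^nV(2t_0)$. Summing over $i$ and using doubling gives $V(t)\lesssim\mathfrak m(Z)\lesssim(t/t_0)V(t_0)$.
\end{proof}

The next lemma will show that a level set of $G$ can cross only boundedly many good scales.

\begin{lemma}\label{count}
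Let $H>1$ and $M_0\ge\dots\ge M_{N+1}\ge c>m_0\ge\dots\ge m_{N+1}$. Suppose that for $1\le j\le N$,
\begin{equation}\label{twoH}
M_j-m_{j+1}\le H(m_j-m_{j+1}),\qquad M_{j-1}-m_j\le H(M_{j-1}-M_j).
\end{equation}
Then $N\le N_0(H)$.
\end{lemma}

\begin{proof}
Put $a_j=M_j-c\ge0$ and $b_j=c-m_j>0$. The first inequality reads $a_j+b_{j+1}\le H(b_{j+1}-b_j)$. It gives $a_j\le Hb_{j+1}$ and $b_j\le(1-1/H)b_{j+1}$. The second gives $b_j\le Ha_{j-1}$. For $N\ge2$, therefore,
\[
0<b_N\le Ha_{N-1}\le Ha_1\le H^2b_2\le H^2(1-1/H)^{N-2}b_N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shape}]
Write $\Omega_r=\{G>c\}$. Let $s_0<\dots<s_{N+1}$ be good radii in $(\rho_r,L_r]$ with $s_{j+1}\ge2s_j/\varepsilon$. Let $M_j$ and $m_j$ be the maximum and minimum of $G$ on $S_{s_j}$. The function $G$ tends to $+\infty$ at $p$ and to its infimum at infinity. By the strong maximum principle,
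\[
G\le M_j\ \text{ on }X\setminus B_{s_j},\qquad G>m_j\ \text{ on }B_{s_j}.
\]
So both sequences are nonincreasing. Also $M_j\ge c$ because $s_j\le L_r$, and $m_j<c$ because $s_j>\rho_r$. Applying \eqref{harnack} on $S_{s_j}$ to $G-m_{j+1}$ and to $M_{j-1}-G$ gives \eqref{twoH}, with $H=H(n)$. Hence $N\lesssim1$.

It follows that at most $C(n)$ of the dyadic radii $2^js\in[s,t]$ are good. The others form at most $C(n)+1$ runs of consecutive bad radii. By Lemma~\ref{neck}, the ratio of volume to radius grows by at most a dimensional factor across each run. By doubling, the same is true across each of the boundedly many remaining steps.
\end{proof}

\subsection{Proof of almost-monotonicity}

\begin{proof}[Proof of \eqref{mainineq}]
Let $g$ be as in \eqref{LiYau} if $n\ge3$, and $g=1$ if $n=2$. Put $F(r)=g(r)V(r)$. We claim that
\begin{equation}\label{weights}
\int_{B_r}W\asymp F(r),\qquad F(r)E_i(r)\lesssim\int_{B_r}|\nabla u_i|^2\,W\lesssim F(r)\widetilde E_i(2r).
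\end{equation}
For $n=2$ this follows from \eqref{EE}. For $n\ge3$ and $f\ge0$, \eqref{LiYau} and Tonelli's theorem give
\[
\int_{B_r}fG\asymp\int_0^rs\fint_{B_s}f\,ds+F(r)\fint_{B_r}f .
\]
Doubling gives $F(r)\gtrsim r^2$, so \eqref{weights} again follows from \eqref{EE}. Since $g$ is nonincreasing, we also have
\begin{equation}\label{FV}
F(t)/F(s)\le V(t)/V(s),\qquad s\le t.
\end{equation}

Next, suppose that $s\le t$ and $V(t)/t\lesssim V(s)/s$. Then
\[
\Big(\frac{V(t)}{V(s)}\Big)^n\lesssim\Big(\frac ts\Big)^n=\frac{V(t)}{V(s)}\,\frac{\theta(s)}{\theta(t)},
\]
and therefore
\begin{equation}\label{exponent}
\frac{V(t)}{V(s)}\lesssim\Big(\frac{\theta(s)}{\theta(t)}\Big)^{\frac1{n-1}}.
\end{equation}

\textbf{Case 1.} $4L_\tau\le\rho_T$. By \eqref{weights} and \eqref{FV},
\[
\Phi(\tau)\lesssim\Big(\frac{V(L_\tau)}{V(\rho_\tau)}\Big)^2\widetilde E_1(2L_\tau)\widetilde E_2(2L_\tau),\qquad
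E_1(\rho_T)E_2(\rho_T)\lesssim\Big(\frac{V(L_T)}{V(\rho_T)}\Big)^2\Phi(T).
\]
We join these by \eqref{localE}, with $R=\rho_T$. By Proposition~\ref{shape}, \eqref{exponent} applies to both volume ratios. Thus
\[
\Phi(\tau)\lesssim\Big(\frac{\theta(\rho_\tau)}{\theta(L_\tau)}\,\frac{\theta(\rho_T)}{\theta(L_T)}\Big)^{\frac2{n-1}}\Phi(T)\le\alpha^{-\frac2{n-1}}\Phi(T),
\]
where the last step uses $\theta(\rho_T)\le\theta(L_\tau)$.

\textbf{Case 2.} $\rho_T<4L_\tau$. Then $\rho_\tau\le\rho_T<4L_\tau$. Proposition~\ref{shape}, applied to $\Omega_T$ and to $\Omega_\tau$, and doubling give
\[
\frac{V(L_T)}{L_T}\lesssim\frac{V(\rho_T)}{\rho_T}\lesssim\frac{V(\rho_\tau)}{\rho_\tau}.
\]
The two energy integrals in \eqref{Phi} are nondecreasing in $r$. By \eqref{weights}, \eqref{FV}, and \eqref{exponent},
\[
\Phi(\tau)\le\Big(\frac{\int_{\Omega_T}W}{\int_{\Omega_\tau}W}\Big)^2\Phi(T)\lesssim\Big(\frac{V(L_T)}{V(\rho_\tau)}\Big)^2\Phi(T)\lesssim\alpha^{-\frac2{n-1}}\Phi(T).\qedhere
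\]
\end{proof}

\subsection{Sharpness of the exponent}

We now prove the second part of Theorem~\ref{main}. The examples are thin cones with the pole far from the vertex. Let $\ell$ be large. In both examples, $r$ denotes the distance from the vertex and $r(p)=\ell$. We construct a harmonic function $h$ such that, for each fixed $b\geq1$ and all large $\ell$,
\begin{equation}\label{hprops}
h(p)=0,\qquad|\nabla h(p)|\asymp1,\qquad|h|+|\nabla h|\le C(n,b)\ \text{ on }\{\ell-1\le r\le\ell+b\}.
\end{equation}

\emph{The convex cone.} Let $X\subset\R^n$ be the cone over a spherical cap of radius $1/\ell$, with $p$ on the axis. Let $\phi$ be the lowest Neumann eigenfunction of the cap among those odd under a fixed reflection through a hyperplane containing the axis, with $\max|\phi|=1$. Write its eigenvalue as $\beta(\beta+n-2)$ with $\beta>0$, and put $h=(r/\ell)^\beta\phi$.

After dilation by $\ell$, the cap converges smoothly to the unit ball of $\R^{n-1}$. So $\beta\asymp\ell$, and, up to sign, $\phi$ converges in $C^1$ to the lowest odd Neumann eigenfunction of that ball. The limit is positive on a half-ball, so its gradient at the center is nonzero by Hopf's lemma. This gives \eqref{hprops}.

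\emph{The manifold.} Give $\R^n$ the metric $dr^2+\varphi(r)^2g_{S^{n-1}}$. Here $\varphi$ is smooth and concave, equals $r$ near $0$, and equals $(r+1)/\ell$ for $r\ge1$. The sectional curvature is nonnegative. Let $h=w(r)\omega_1$, where $\omega_1$ is a coordinate function on $S^{n-1}$ vanishing at $p$, and where
\[
(\varphi^{n-1}w')'=(n-1)\varphi^{n-3}w,\qquad w\text{ is a multiple of }r\text{ near }0,\qquad w(\ell)=1 .
\]
Then $h$ is harmonic. The function $y=w'/w$ is positive and satisfies $y'\le(n-1)\varphi^{-2}-y^2$. Since $\varphi\asymp1$ on $[\ell/2,2\ell]$, it follows that $y\lesssim1$ on $[\ell-1,2\ell]$. This gives \eqref{hprops}.

\smallskip
The rest of the argument applies to both spaces. We have $\alpha\asymp\ell^{1-n}$ and $\mathfrak m(\{r<\ell\})\asymp\ell$. Also
\[
V(t)\asymp t^n\ \ (t\le1),\qquad V(t)\asymp t\ \ (1\le t\le\ell),\qquad V(t)\asymp\ell^{1-n}t^n\ \ (t\ge\ell).
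\]
Let $u_1=h^+$ and $u_2=h^-$. Since $p$ is a smooth point, the sets $\Omega_\tau$ are asymptotic to balls as $\tau\to0$, and $\Phi(0^+)=\frac14|\nabla h(p)|^4\asymp1$.

Let $c=\min_{\{r\le\ell\}}G$, and choose $T$ with $\Omega_T=\{G>c\}$. We claim that, for some $b=b(n)$,
\begin{equation}\label{sandwich}
\{r<\ell\}\subset\Omega_T\subset\{r<\ell+b\}.
\end{equation}
The first inclusion follows from the strong maximum principle. For the second, let $M_j$ and $m_j$ be the maximum and minimum of $G$ on $\Sigma_j=\{r=\ell+1+j\}$, for $0\le j\le\ell/2$. As before, $G\le M_j$ outside $\Sigma_j$ and $G>m_j$ inside it, so $m_j<c$. Each $\Sigma_j$ is connected, with intrinsic diameter at most $C(n)$. Harnack's inequality in the region between $\Sigma_{j-1}$ and $\Sigma_{j+1}$ therefore gives \eqref{twoH}, with $H=H(n)$. By Lemma~\ref{count}, $M_j<c$ for some $j\le C(n)$. This proves \eqref{sandwich}.

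By Green's formula and \eqref{hprops},
\[
\int_{\Omega_T}|\nabla h|^2\le\int_{\{r=\ell+b\}}h\,\partial_rh\,d\mathcal H^{n-1}\lesssim1 .
\]
For $n=2$, this gives $\Phi(T)\lesssim\ell^{-2}$. For $n\ge3$, \eqref{LiYau} gives $G\asymp d(p,\cdot)^{2-n}+\ell$ on $\{r\le2\ell\}$. Since $|\nabla h|\lesssim1$ on $B_1$, we get
\[
\int_{\Omega_T}|\nabla h|^2G\lesssim\ell,\qquad\int_{\Omega_T}G\gtrsim\ell^2,
\]
and again $\Phi(T)\lesssim\ell^{-2}$. As $\ell^{-2}\asymp\alpha^{2/(n-1)}$, the proof of Theorem~\ref{main} is complete.\qed

\section{The best constant in dimension two}

We use the conformal description in \cite[Sections 3.1, 4.1, and 4.2]{H}. A surface in Theorem~\ref{best} is conformal to $\mathbb C$. A convex domain is conformal to the upper half-plane, and in that case we extend all functions to $\mathbb C$ by even reflection. In both cases $p$ corresponds to $0$ and $\Omega_r$ to $\D_r$. By the Riesz decomposition or the Schwarz-Christoffel formula, the area density $w$ satisfies
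\begin{equation}\label{riesz}
\log w(z)=\text{const}-2\int\big(\log|z-\zeta|-\log^+|\zeta|\big)\,d\mu(\zeta),
\end{equation}
where $\mu$ is a positive measure of mass at most $\beta=1-a$.

\begin{proof}[Proof of Theorem~\ref{best}]
The Dirichlet integral is conformally invariant, so the planar ACF formula gives, as in \cite{H},
\begin{equation}\label{q}
\Phi(\tau)\le\Theta^2\,\Phi(T),\qquad\Theta=\fint_{\D_T}w\Big/\fint_{\D_\tau}w .
\end{equation}
We must show that $\Theta\le\mathcal M(a)$, and may assume $\beta>0$. Put
\[
w_\zeta(z)=\Big(\frac{\max\{\tau,|\zeta|\}}{|z-\zeta|}\Big)^{2\beta},\qquad w_\infty=1 .
\]
Add an atom at $\infty$ so that $\mu/\beta$ is a probability measure. Multiplying $w$ by a constant, we can write \eqref{riesz} as $\log w=\int\log w_\zeta\,d\mu(\zeta)/\beta$.

The mean of $\log w_\zeta$ on any circle $|z|=r\le\tau$ is nonnegative. By Jensen's inequality, $\fint_{\D_\tau}w\ge1$. A second use of Jensen's inequality, now in $\zeta$, gives
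\begin{equation}\label{qbound}
\pi T^2\Theta\le\pi\tau^2+\int_{\D_T\setminus\D_\tau}w\le\pi\tau^2+\sup_\zeta\int_{\D_T\setminus\D_\tau}w_\zeta .
\end{equation}
As a function of $\zeta$, the last integral is continuous and radial, and it is subharmonic in $\D_\tau$. So we may restrict the supremum to $|\zeta|\ge\tau$. For such $\zeta$, we have $w_\zeta=|1-z/\zeta|^{-2\beta}$ and $\int_{\D_\tau}w_\zeta\ge\pi\tau^2$. Hence \eqref{qbound} gives
\[
\Theta\le\sup_{|\zeta|\ge\tau}\fint_{\D_T}|1-z/\zeta|^{-2\beta}\,dz\le\mathcal M(a).
\]

For optimality, take $u_1=(\operatorname{Re}z)^+$ and $u_2=(\operatorname{Re}z)^-$, which give equality in \eqref{q}. The sector of angle $\pi a$, with a pole on one side, has $w=|1-z|^{-2\beta}$ after scaling. Letting $\tau\to0$ and varying $T$ gives the supremum $\mathcal M(a)$. For surfaces, replace $\mu=\beta\delta_1$ in \eqref{riesz} by radial mollifications. The resulting metrics are smooth and complete, with $K\ge0$ and $\int K=2\pi\beta$. Normalized by $w(0)=1$, their densities converge to $|1-z|^{-2\beta}$ from below, so the same constant is approached.

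Finally, the mean that defines $\mathcal M(a)$ is nondecreasing for $0\le s\le1$, by subharmonicity. For $s\ge1$ it equals $s^{-2\beta}\fint_{\D_1}|z-1/s|^{-2\beta}dz$, and
\[
\frac{(1-1/s)^{2a}}a\le\fint_{\D_1}|z-1/s|^{-2\beta}\,dz\le\fint_{\D_1}|z|^{-2\beta}\,dz=\frac1a .
\]
Thus $\mathcal M(a)\le1/a$, and $\liminf_{a\to0}a\mathcal M(a)\ge s^{-2}$ for every $s>1$.
\end{proof}

\section{Applications to two-phase free boundary problems}

Let $u$ be as in Theorem~\ref{lip}. If $B_R(x_0)=X$, then $0$ is a competitor and $u$ is constant. We therefore assume $B_R(x_0)\ne X$, so that the harmonic replacements below exist by (F2). The scheme of the proof is that of \cite{ACF}: the two phases have comparable size at a zero of $u$, and the monotonicity formula bounds their product.

\subsection{Harmonic replacement}

Call $w\in H^1(U)$ \emph{$\Lambda$-almost harmonic} in $U$ if, whenever $B_{2s}(y)\subset U$, there is a harmonic function $h$ on $B_s(y)$ with $\fint_{B_s(y)}|\nabla(w-h)|^2\le\Lambda$. Subtracting a harmonic function preserves this property. The minimizer $u$ has it, because its harmonic replacement $h$ in $B=B_s(y)$ satisfies
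\begin{equation}\label{replace}
\int_B|\nabla(u-h)|^2=\int_B\big(|\nabla u|^2-|\nabla h|^2\big)\le\int_BQ\,1_{\{h>0\}}\le\Lambda\,\mathfrak m(B).
\end{equation}

\begin{lemma}\label{campanato}
If $w$ is $\Lambda$-almost harmonic in $B_r(x)$, with $r\le R$, then $w$ is continuous and
\[
\osc_{B_{r/2}(x)}w\lesssim r\Big(\fint_{B_r(x)}|\nabla w|^2+\Lambda\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $y\in B_{r/2}(x)$ and $s\le r/4$, let $e(s)=(\fint_{B_s(y)}|\nabla w|^2)^{1/2}$. By (F1) and (F3), for $\delta\le1/2$,
\[
e(\delta s)\le C_2\,e(s)+C_2\,\delta^{-n/2}\sqrt\Lambda,\qquad C_2=C_2(n).
\]
Fix $\delta=\delta(n)$ with $C_2\le\delta^{-1/2}$. Iteration gives $e(s)\lesssim(r/s)^{1/2}b$, where $b^2=\fint_{B_r(x)}|\nabla w|^2+\Lambda$. By (F2), the mean oscillation of $w$ on $B_s(y)$ is at most $C\sqrt{rs}\,b$. Summing over dyadic scales shows that $w$ is locally H\"older continuous, and that $|w(y)-\fint_{B_r(x)}w|\lesssim rb$.
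\end{proof}

So $u$ is continuous, and therefore harmonic in the open set $\{u\ne0\}$. Moreover, $u^+,u^-$ is an admissible pair. To see this, let $\phi\ge0$ be a test function and $\delta>0$. Neither of the competitors $(u^+-\delta\phi)^+-u^-$ and $u^+-(u^--\delta\phi)^+$ enlarges the positive phase. Hence $\int|\nabla u^\pm|^2\le\int|\nabla(u^\pm-\delta\phi)|^2$, and we let $\delta\to0$.

\begin{lemma}\label{balance}
If $u(p)=0$ and $B_{2r}(p)\subset B_R(x_0)$, with $r\le R$, then
\[
\sup_{B_{r/2}(p)}|u|\lesssim\min\Big\{\sup_{B_r(p)}u^+,\ \sup_{B_r(p)}u^-\Big\}+r\sqrt\Lambda .
\]
\end{lemma}

\begin{proof}
Let $h$ be the harmonic replacement of $u$ in $B_r(p)$. By \eqref{replace} and (F2), $\fint_{B_r(p)}(u-h)^2\lesssim r^2\Lambda$. Lemma~\ref{campanato}, applied to $u-h$, then gives $|u-h|\lesssim r\sqrt\Lambda$ on $B_{r/2}(p)$. In particular, $|h(p)|\lesssim r\sqrt\Lambda$.

Put $s_\pm=\sup_{B_r(p)}u^\pm$. By the maximum principle, $s_+-h$ and $s_-+h$ are nonnegative. Harnack's inequality for these two functions gives $\sup_{B_{r/2}(p)}|h|\lesssim s_\pm+|h(p)|$ for both signs.
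\end{proof}

\subsection{Lipschitz bound}

\begin{proof}[Proof of Theorem~\ref{lip}]
If $\Lambda=0$, then $u$ is harmonic and (F3) applies. Otherwise we rescale so that $R=\Lambda=1$, and put $E=\fint_{B_1(x_0)}|\nabla u|^2$. By covering and doubling, it suffices to prove the estimates on $B_{1/100}(x_0)$.

Let $p\in B_{1/2}(x_0)$ be a zero of $u$. Apply \eqref{localsup} to $u^\pm$ on $B_{1/2}(p)$. For $r\le1/8$ it gives $\sup_{B_r(p)}u^+\cdot\sup_{B_r(p)}u^-\lesssim r^2E$. By Lemma~\ref{balance},
\begin{equation}\label{growth}
\sup_{B_{r/2}(p)}|u|\lesssim r\sqrt{E+1},\qquad r\le1/8 .
\end{equation}

Now let $z\in B_{1/100}(x_0)$ with $u(z)\ne0$, and let $s$ be the distance from $z$ to $\{u=0\}$. If $s\ge1/100$, then $u$ is harmonic in $B_{1/100}(z)$, and (F3) gives $|\nabla u|^2\lesssim E$ near $z$. If $s<1/100$, apply \eqref{growth} at a nearest zero, with $r=4s$. Then $|u|\lesssim s\sqrt{E+1}$ on $B_s(z)$, where $u$ is harmonic, and (F3) gives $|\nabla u|^2\lesssim E+1$ near $z$. Finally, $|\nabla u|=0$ a.e. on $\{u=0\}$. This proves \eqref{lipineq}, and local Lipschitz continuity follows by (F2).

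\smallskip
Suppose now that $Q\ge q>0$. If $E\ge\delta_0$, where $\delta_0=\delta_0(n,q)$ is chosen below, the additive term can be absorbed. We show that if $E<\delta_0$, then $u$ is harmonic in $B_{1/8}(x_0)$, so that (F3) finishes the proof.

We first prove the usual nondegeneracy property: there is $\delta=\delta(n,q)>0$ such that
\begin{equation}\label{nondeg}
B_r(y)\subset B_1(x_0),\quad r\le1,\quad\sup_{B_r(y)}u^+\le\delta r\qquad\Longrightarrow\qquad u(y)\le0 .
\end{equation}
Let $0\le\chi\le1$ vanish on $B_{r/2}(y)$ and equal $1$ outside $B_{3r/4}(y)$, with $|\nabla\chi|\le4/r$. In $B_r(y)$, use the competitor $v=\min\{u^+,\delta r\chi\}-u^-$. It satisfies $|\nabla v|^2\le|\nabla u|^2+16\delta^2$ and $\{v>0\}\subset\{u>0\}\setminus B_{r/2}(y)$. Hence
\[
q\,\mathfrak m\big(\{u>0\}\cap B_{r/2}(y)\big)\le16\delta^2\,\mathfrak m(B_r(y)).
\]
By (F3), $\sup_{B_{r/4}(y)}u^+\le C\delta^3r/q$, which is at most $\delta r/4$ if $\delta$ is small. Iterating proves \eqref{nondeg}.

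Let $E<\delta_0\le1$. By \eqref{lipineq}, $u$ is $C(n)$-Lipschitz on $B_{1/3}(x_0)$. By (F2), $\fint_{B_1(x_0)}|u-\bar u|^2\lesssim E$, where $\bar u$ is the mean of $u$. If $|u-\bar u|\ge t$ at a point of $B_{1/4}(x_0)$, with $t\le1$, then $|u-\bar u|\ge t/2$ on a ball of radius $c(n)t$, and (F1) gives $t^{n+2}\lesssim E$. So for $\delta_0$ small,
\[
\osc_{B_{1/4}(x_0)}u\le\delta/8 .
\]
If $u>0$ throughout $B_{1/4}(x_0)$, it is harmonic there. Otherwise $u^+\le\delta/8$ on that ball, and \eqref{nondeg} gives $u\le0$ in $B_{1/8}(x_0)$. The harmonic replacement of $u$ in $B_{1/8}(x_0)$ is then nonpositive, and \eqref{replace} shows that it equals $u$.
\end{proof}

For Corollary~\ref{convex}, take $X=\overline\Omega$ and $\kappa=0$. A variation with compact support in $B_R(x_0)\cap\overline\Omega$ leaves the values on $K$ unchanged. So $u$ is a minimizer in this ball of $X$, and Theorem~\ref{lip} applies.

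\end{document}
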